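\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\qu}{\mathbf H}
\newcommand{\KK}{\mathbf K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\hcs}{\widehat{\mathrm{cs}}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\eps}{\varepsilon}

\title{Invariance of the quaternionic Seiberg--Witten count\\ by a degree argument}
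\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that Lim's quaternionic Seiberg--Witten count is an invariant of unoriented integral homology 3--spheres. The homotopy invariance of a mod 2 Euler number replaces the analysis of bifurcations.
\end{abstract}

\section{Introduction}

Taubes \cite{T} expressed Casson's invariant as a count of perturbed flat $SU(2)$--connections. Boden and Herald \cite{BH} extended the count to $SU(3)$ by adding counter-terms from the reducible connections. Lim \cite{L1} carried their scheme over to a quaternionic form of the Seiberg--Witten equations and obtained an invariant $\tau(Y)\in\R/2\Z$ of unoriented integral homology 3--spheres. His proof, the only one we know of, describes a generic one-parameter moduli space together with its singularities. It uses a classification of the normal linearizations of perturbations, an induction based on unique continuation to make eigenvalue crossings simple, and Kuranishi models at two kinds of bifurcation point. The related invariants of \cite{L2,BZ} are also treated through their bifurcations. For recent work on the equations themselves see \cite{Be}.

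The proof given here needs none of those three steps, and it never makes the one-parameter moduli space of irreducibles regular. Write the spinor as $\Phi=s\psi$ with $\|\psi\|=1$, and divide the Dirac equation by $s$. Then read the equations modulo the infinitesimal gauge action at $(A,\psi)$, rather than at $(A,s\psi)$. A path of metrics and perturbations now gives sections $\sigma_{t,s}$ of a fixed bundle over a fixed manifold, with no singularity at $s=0$, even over the trivial connection. As $(t,s)$ runs round a large rectangle, the number of zeros is even. The vertical sides count irreducible solutions, and the top has no zeros. On the bottom the problem is linear in $\psi$, and the count is the change in the counter-terms.

The substitution $\Phi=s\psi$ is the real blow-up, used in the abelian theory by Okonek and Teleman \cite{OT} for wall-crossing and by Kronheimer and Mrowka \cite{KM} for Floer homology. From \cite{L1} we keep the outlines of the compactness and existence proofs, the bookkeeping along arcs of reducibles (which goes back to \cite{BH}), the treatment of orientation reversal, and the comparison with the $SU(3)$--Casson invariant. These are all proved below, and no result of \cite{L1} is assumed. The meaning of a ``small'' perturbation needs some care; see Remarks~\ref{rem-small} and~\ref{rem-example}.

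Section~\ref{sec-setup} sets up the equations. Section~\ref{sec-def} defines $\tau$ and states Theorems~\ref{thm1} and~\ref{thm2}. Sections~\ref{sec-compact} and~\ref{sec-pert} contain the analytic preparation, and the last two sections prove the theorems.

\section{The quaternionic equations}\label{sec-setup}

\textbf{Standing Convention}\quad\textit{$Y$ is a closed oriented integral homology 3--sphere and $g$ is a Riemannian metric on it. Unmarked norms and inner products of sections are those of $L^2$.}

\medskip
Let $S$ be the spinor bundle, with the volume form acting as $1$. Let $E$ be the trivial quaternionic line bundle, with product connection $\Theta$, and put $W=S\otimes_{\qu}E$. A fibre of $W$ is a copy of $\qu$. Each of $\Lambda^1$ and $\Lambda^2$ acts on it as $\mathrm{Im}\,\qu$ from one side, and $\ad E$ acts as $\mathrm{Im}\,\qu$ from the other. When $g$ varies we identify the spinor bundles smoothly and $\qu$--linearly, scaling by the square root of the ratio of volume forms so that the $L^2$ product stays fixed.

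Define $q(\Phi)\in\Lambda^2\otimes\ad E$ pointwise by
\[
\langle q(\Phi),\omega\rangle=\tfrac12\langle\omega\cdot\Phi,\Phi\rangle .
\]
(The factor $\frac12$, absent in \cite{L1}, is a choice of scale for the inner product on $\ad E$.) Since $i\,x\,(-x^{-1}ix)=x$ in $\qu$, every non-zero spinor is fixed by some $\omega$. So $q$ vanishes only at $0$, and
\begin{equation}\label{proper}
|\Phi|^2\le \mathrm{const}\,|q(\Phi)|.
\end{equation}

Let $\A$ be the space of $SU(2)$--connections of class $L^2_2$, let $\CC=\A\times L^2_2(W)$, and let $\G$ be the $L^2_3$ gauge group. Put $\T_j=L^2_j((\Lambda^1\otimes\ad E)\oplus W)$. The infinitesimal action is $\delta_{A,\Phi}\gamma=(d_A\gamma,-\gamma\Phi)$, and vectors orthogonal to its image are called \emph{horizontal}. The Bianchi identity and the rule $D_A(\gamma\Phi)=d_A\gamma\cdot\Phi+\gamma D_A\Phi$ for the Dirac operator show that
\[
\X(A,\Phi)=(*F_A-*q(\Phi),\,D_A\Phi)\in\T_1
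\]
is horizontal.

\begin{defn}
An \emph{admissible perturbation} is a $\G$--equivariant $C^3$ map $\pi=(k,l)\colon\CC\to\T_2$ with horizontal values such that
\[
\|\pi\|:=\sup_{A,\Phi}\ \sum_{i=0}^2\|(\nabla^A)^i\pi(A,\Phi)\|<\infty .
\]
The moduli space $\M_\pi$ is the set of solutions of $\X+\pi=0$ modulo $\G$.
\end{defn}

The order of differentiability is left open in \cite{L1}; we take $C^3$ from \cite{L2}. Write $\M^*_\pi$ for the \emph{irreducible} part $\Phi\ne0$ of $\M_\pi$, and $\M^r_\pi\subset\A/\G$ for the \emph{reducible} part $\Phi=0$.

Where $\Phi\neq0$ the action is free, and the quotient is a Hilbert manifold $\B^*$. It carries a Hilbert bundle $V$, independent of $g$, with fibres
\[
V_{A,\Phi}=\T_1/\delta_{A,\Phi}L^2_2(\ad E).
\]
The horizontal subspace of $\T_1$ maps isomorphically onto this fibre. Thus $\M^*_\pi$ is the zero set of the section $[\X+\pi]$ of $V$. Suppose $L\colon\T_2\to\T_1$ differs from $*d\oplus D_\Theta$ by a compact operator, as the linearization of $\X+\pi$ does. Then it induces a Fredholm map of index $0$ from the horizontal subspace of $\T_2$ to $V_{A,\Phi}$, because $\left(\begin{smallmatrix}0&\delta^*\\ \delta&L\end{smallmatrix}\right)$ is a compact perturbation of a self-adjoint elliptic operator.

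Equivariance under $-1\in\G$ makes $k$ even and $l$ odd in $\Phi$. Hence the reducibles are the zeros of
\[
f^\pi(A)=*F_A+k(A,0).
\]
Equivariance under constant gauge transformations shows that $\Theta$ is one of them. We put $\M^{r*}_\pi=\M^r_\pi\setminus\{[\Theta]\}$. The spinor equation can be written $T^\pi(A,\Phi)\Phi=0$, where
\[
T^\pi(A,\Phi)=D_A+\int_0^1\partial_\Phi l(A,r\Phi)\,dr .
\]
The \emph{normal} and \emph{tangential} operators are
\[
D^\pi_A=T^\pi(A,0),\qquad K^\pi_A(\gamma,a)=\bigl(d_A^*a,\ d_A\gamma+df^\pi(A)a\bigr).
\]
All three are Fredholm of index $0$ from $L^2_2$ to $L^2_1$.

We call $\pi$ \emph{non-degenerate} if, at every solution, the linearization of $\X+\pi$ maps onto the horizontal subspace of $\T_1$. At an irreducible this is transversality of $[\X+\pi]$. At a reducible it says that $df^\pi(A)$ maps onto $\ker d_A^*$ and that $D_A^\pi$ is invertible. In that case $T^\pi$ is invertible nearby, so the reducible is not a limit of irreducibles.

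\begin{lemma}\label{lem-orth}
The pair $f=f^\pi(A)$, $T=D^\pi_A$ satisfies
\begin{equation}\label{orth}
d_A^*f=0,\qquad \langle T\psi,\gamma\psi\rangle=0\quad\text{for all $\psi$ and all $\gamma\in\ker d_A$}.
\end{equation}
Moreover $P=D^\pi_\Theta-D_\Theta$ is $\qu$--linear, symmetric and bounded on $L^2$.
\end{lemma}

\begin{proof}
The first relation is horizontality at $(A,0)$. For the second, pair $(\X+\pi)(A,s\psi)$ with $\delta_{A,s\psi}\gamma$, divide by $s^2$ and let $s\to0$.

The operator $P$ commutes with the constant gauge transformations, which give the $\qu$--structure. Polarizing \eqref{orth} therefore gives $\langle P\psi,\gamma\chi\rangle=\langle\psi,P\gamma\chi\rangle$ for constant $\gamma$, so $P$ is symmetric (compare \cite{L2}). Boundedness is Lax's argument \cite{Lax}: if $\|\psi\|=1$, repeated use of Cauchy--Schwarz gives $\|P\psi\|^{2^n}\le\|P^{2^n}\psi\|\le C^{2^n}\|\psi\|_{L^2_2}$, where $C$ is the norm of $P$ on $L^2_2$. Hence $\|P\psi\|\le C$.
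\end{proof}

Thus $D^\pi_\Theta$ is self-adjoint with discrete spectrum. By interpolation $P$ preserves $L^2_1$, so the eigenvectors lie in $L^2_2$.

\section{Counter-terms and statement of the theorems}\label{sec-def}

Let $\cs(\Theta+a)=\frac1{8\pi^2}\int_Y\mathrm{Tr}(a\wedge da+\frac23a\wedge a\wedge a)$. Its values on flat connections form a $\Z$--invariant subset of $\R$, finite modulo $\Z$. Write $\hcs(A)$ for the point of this subset nearest to $\cs(A)$, when that point is unique. The function $\hcs$ is locally constant, and under $\G$ it changes by the same integer as $\cs$.

On a homology sphere $[\Theta]$ is isolated among the flat connections, and all the others are irreducible connections. Fix, independently of $g$, a small open ball $N$ about $\Theta$ in a Coulomb slice. We take it so small that its image in $\A/\G$ is $U_0=N/SU(2)$, that stabilizers of points of $N$ consist of constants, and that $\overline{U_0}$ contains no other flat class. Let $U_*$ be the open set of classes of irreducible connections outside $\overline{U_0}$ at which $\hcs$ is defined.

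\begin{defn}\label{def-small}
An admissible $\pi$ is \emph{small} if $\M^{r*}_\pi\subset U_*$ and $\M^r_{\rho\pi}\subset U_0\cup U_*$ for $0\le\rho\le1$.
\end{defn}

\begin{remark}\label{rem-small}
Definition 3.6 of \cite{L1} asks that $\M^{r*}_\pi$ lie near the non-trivial flat connections. The proof there also uses that the reducibles stay near the flat connections along a whole path of perturbations, which comes from taking $\|\pi\|$ small. Our second condition makes this requirement explicit. By Proposition~\ref{compact} it is automatic when $\|\pi\|$ is below a constant depending on $g$. Without such a requirement the theorem would be false (Remark~\ref{rem-example}).
\end{remark}

Let $\pi$ be small and non-degenerate. Three quantities enter the counter-terms.

\medskip\noindent\textbf{The integer $c(g,\pi)$}\quad
Let $\xi=\frac12(\eta(D)+\dim_\C\ker D)$ for the complex Dirac operator $D$ on $S$, which we identify with $D_\Theta$. Let $B$ be the odd signature operator. Put
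\[
c(g,\pi)=\xi+\tfrac18\eta(B)+2\,\SF_\qu\{D^{\rho\pi}_\Theta\}_{0\le\rho\le1},
\]
where spectral flow counts eigenvalues crossing a small negative level. If $Y$ bounds the spin manifold $X$, the index theorem \cite{APS} gives $\xi+\frac18\eta(B)=-\mathrm{ind}_\C D_X-\frac18\mathrm{sign}\,X$. The index is even because $D_X$ is quaternionic. So $c(g,\pi)$ is an integer, congruent mod 2 to the Rokhlin invariant $\mu(Y)$.

Along a path of metrics, $\eta(B)$ is continuous and $\xi$ jumps by the complex spectral flow. Since $c$ is an integer, it follows that
\begin{equation}\label{c-change}
\tfrac12c(g_1,\pi_1)-\tfrac12c(g_0,\pi_0)=\SF_\qu\{D^{\pi_t}_\Theta\}_{0\le t\le1}
\end{equation}
along any path $(g_t,\pi_t)$.

\medskip\noindent\textbf{The number $\kappa[A]$}\quad
A path of real Fredholm operators of index $0$ with invertible ends has a \emph{parity} in $\Z/2$; see \cite{FP}. It is zero when the canonical orientations of the determinant lines at the ends extend along the path. Parity is additive and homotopy invariant. It vanishes on complex linear paths, and on self-adjoint paths it is the spectral flow mod 2. A non-invertible point of a $C^1$ path $T$ is a \emph{simple crossing} if $\ker T=\R\psi$ and $\dot T\psi\notin\im T$. If all crossings are simple, the parity is their number mod 2.

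Consider the operators $T=D_A+P$, for all metrics, all $A$ and all bounded operators $P$ on $L^2_2(W)$. For invertible $T$, let $\nu(T)$ be the parity of a path in this family to $T$ from an invertible $\qu$--linear member with $A=\Theta$. This is well defined, because the parameter space is contractible and its $\qu$--linear part is connected. For $u\in\G$ we have
\begin{equation}\label{anomaly}
\nu(u^{-1}Tu)-\nu(T)\equiv\cs(u^*A)-\cs(A)\pmod 2 .
\end{equation}
Indeed the left side is the monodromy of the determinant line round the loop closed up by $u$, so we may compute it with $P=0$. The complexification of $D_A$ is the Dirac operator on $S\otimes_\C E$. By \cite{APS} its spectral flow round the loop is the index of the twisted Dirac operator on the mapping torus. This is $\pm c_2$, that is, $\pm(\cs(u^*A)-\cs(A))$.

It follows that $\nu-\hcs$ is gauge invariant mod 2. For $[A]\in\M^{r*}_\pi$ we put
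\[
\kappa[A]=\nu(D^\pi_A)-\hcs(A)\in\R/2\Z .
\]
Lim writes spectral flow in place of $\nu$. With the sign above taken to be $+$, the same calculation makes his $\kappa$ a well-defined real number. Only its class mod 2 enters $\tau$, so we need not know whether $D^\pi_A$ is self-adjoint.

\medskip\noindent\textbf{The sign $\eps[A]$}\quad
The kernel and cokernel of $K^\pi_\Theta$ are both the space $\mathfrak{su}(2)$ of constants. Identifying them orients $\det K^\pi_A$ at $\Theta$, and hence over $\A$. The gauge group preserves this orientation, since the corresponding index on a mapping torus is divisible by $8$ \cite{T}. For $[A]\in\M^{r*}_\pi$ the operator $K^\pi_A$ is invertible, and $\eps[A]=\pm1$ compares this orientation with the canonical one.

\begin{theorem}[Lim {\cite[Theorem 3.7]{L1}}]\label{thm1}
Every metric $g$ admits small non-degenerate perturbations $\pi$. For any such pair $\M_\pi$ is finite, and
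\[
\tau(Y)=\#\M^*_\pi+\tfrac12c(g,\pi)+\sum_{[A]\in\M^{r*}_\pi}\eps[A]\bigl(\kappa[A]+\tfrac14\bigr)\in\R/2\Z
\]
is independent of $g$, of $\pi$ and of the orientation of $Y$.
\end{theorem}

\begin{theorem}[Lim {\cite[Theorem 3.8]{L1}}]\label{thm2}
Let $\lambda_{SU(3)}$ be the invariant of Boden and Herald. Then $\lambda_{SU(3)}(Y)+2\tau(Y)$ lies in $\Z/4\Z$ and depends only on the unoriented manifold $Y$.
\end{theorem}

\section{Compactness}\label{sec-compact}

\begin{prop}\label{compact}
Let $(A_i,\Phi_i)$ solve the equations for $(g_i,\pi_i)$, where the $g_i$ lie in a compact smooth family and $\|\pi_i\|$ is bounded. After gauge transformations a subsequence converges in $\CC$.
\end{prop}

\begin{proof}
We drop the index; all bounds are uniform in it. By the Kato and Sobolev inequalities $(k,l)=\pi(A,\Phi)$ is bounded in $C^0$. The Weitzenb\"ock formula and the equation $F_A=q(\Phi)-*k$ give
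\[
\|l\|^2=\|\nabla^A\Phi\|^2+\tfrac14\int_Y\mathrm{scal}\,|\Phi|^2+2\|q(\Phi)\|^2-2\langle *k,q(\Phi)\rangle .
\]
With \eqref{proper} this bounds $\|\Phi\|_{L^4}$, $\|\nabla^A\Phi\|$ and $\|F_A\|$.

By H\"older's inequality, the $L^{3/2}$ norm of $F_A$ on a ball of radius $r$ is $O(r^{1/2})$. So on each ball of a fixed fine cover, Uhlenbeck's theorem \cite{U} gives a gauge $A=d+a$ with $d^*a=0$ and $a$ bounded in $L^2_1$. There $v=(a,\Phi)$ is bounded in $L^2_1$ and satisfies the elliptic system
\[
(d+d^*)a=-a\wedge a+q(\Phi)-*k,\qquad D\Phi=-a\cdot\Phi-l .
\]
Interior estimates bound $v$ successively in $L^3_1$, $L^4_1$, $L^2_2$ and $L^2_3$. Indeed, at each stage the previous bound on $v$ and the bound on $\|\pi\|$ control the right sides in $L^3$, $L^4$, $L^2_1$ and $L^2_2$ respectively.

The transition functions between the local gauges are then bounded in $L^2_4$. Along a subsequence they converge in $L^2_3$, and the local solutions converge in $L^2_2$. Patching the gauges as in \cite[Section 4.4.2]{DK} gives convergence on $Y$.
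\end{proof}

\section{Perturbations and Euler numbers}\label{sec-pert}

We use two standard facts about Fredholm sections \cite{Sm,CMS}. Let $\sigma$ be a $C^2$ section of a Hilbert bundle over a separable Hilbert manifold, with compact zero set and Fredholm linearization at each zero. Choose sections $v_1,\dots,v_m$ that span the cokernel at every zero, and put $\sigma_z=\sigma+\sum z_iv_i$. Near $\sigma^{-1}(0)\times\{0\}$ the pairs $(x,z)$ with $\sigma_z(x)=0$ form a finite-dimensional manifold. Sard's theorem and the Brouwer degree, applied to its projection to $\R^m$, give the following.

\begin{itemize}
\item[(S)] Suppose the index is $0$ or $1$, and the zeros $(x,z)$ with $z$ in some closed ball about $0$ form a compact set. Then $\sigma_z$ is transverse to zero for almost all small $z$.
\item[(E)] If the index is $0$, there is an Euler number $e(\sigma)\in\Z/2$. It counts the zeros when they are transverse. It is additive over disjoint open sets covering the zeros, and it is invariant under homotopies through such sections with compact total zero set. When the determinant line is oriented, the same holds over $\Z$ with signed counts.
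\end{itemize}

There are enough admissible perturbations to serve as the $v_i$. Given a point of $\B^*$ and $w\in\T_2$, take the horizontal projection of $w$ at each point of a small slice ball, multiply by a cut-off, and extend equivariantly. Near an irreducible connection the same construction in $\A$ gives perturbations $(k(A),0)$. Since $L^2_2$ is dense in $L^2_1$, these span the cokernels of $[\X+\pi]$ and of $f^\pi$ respectively. Finitely many suffice along a compact set of zeros.

\begin{prop}\label{exist}
Small non-degenerate perturbations exist, with $\|\pi\|$ as small as we please. For every small non-degenerate $\pi$ the space $\M_\pi$ is finite.
\end{prop}

\begin{proof}
First use (S) to choose $(k(A),0)$, supported in $U_*$, so that $*F_A+k(A)$ is transverse there. It has finitely many zeros. The only one outside $U_*$ is $[\Theta]$, where the derivative maps onto $\ker d^*$ because $H^1(Y;\R)=0$. This perturbation is small, and the next two steps do not change $f^\pi$.

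Next add $(0,m\beta\Phi)$, where $m\in\R$ and $\beta$ is a cut-off function of $\sum_{i\le2}\|(\nabla^A)^i\Phi\|^2$ equal to $1$ near $0$. The normal operators become $D_A+m$. For generic $m$ they are invertible at all the reducibles, and then the irreducible moduli space is compact. Finally make it transverse by (S), with perturbations supported in $\B^*$.

For any small non-degenerate $\pi$, both $\M^*_\pi$ and $\M^{r*}_\pi$ are compact and discrete.
\end{proof}

Smallness does not control the derivative of $\pi$, so the normalization of $\eps$ needs a check.

\begin{lemma}\label{lem-sign}
Let $\pi$ be small and non-degenerate. The orientations of $\det K^0$ and $\det K^\pi$ fixed at $\Theta$ correspond under the path $\rho\pi$.
\end{lemma}

\begin{proof}
Regard $f^{\rho\pi}$ as a section over $N$ of the bundle with fibre $L^2_1(\Lambda^1\otimes\ad E)/d_A\{\gamma:\int\gamma=0\}$. By \eqref{orth} this creates no new zeros, and by smallness the zeros for $0\le\rho\le1$ form a compact set. As $N$ is contractible, (E) applies over $\Z$. At $\rho=0$ and $\rho=1$ the only zero is $\Theta$, so it has the same sign at both ends. That is, the path $df^{\rho\pi}(\Theta)$, acting on 1--forms modulo exact forms, has parity zero. The remaining blocks of $K^{\rho\pi}_\Theta$ do not depend on $\rho$.
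\end{proof}

By the homotopy $\rho\pi$, the sum $\sum\eps[A]$ is therefore the integer Euler number of $A\mapsto *F_A$ over $U_*$. Taubes \cite{T} showed that this is $\pm2\lambda(Y)$, where $\lambda$ is Casson's invariant, and Casson showed that $\lambda\equiv\mu\bmod2$ \cite{AM}. Hence
\begin{equation}\label{casson}
\tfrac12\sum_{\M^{r*}_\pi}\eps[A]\ \text{ is an integer congruent to }\mu(Y)\bmod 2 .
\end{equation}

\section{Proof of Theorem~\ref{thm1}}\label{sec-proof1}

Let $(g_0,\pi_0)$ and $(g_1,\pi_1)$ be small and non-degenerate. Join them by a smooth path $(g_t,\pi_t)$ which scales $\pi_0$ down to $0$, then moves the metric, and then scales $\pi_1$ up. Write $f_t=f^{\pi_t}$. All reducibles along the path lie in $U_0\cup U_*$. By (S), after adding a term $(k_t(A),0)$ supported in $(0,1)\times U_*$, the set
\[
Z=\{(t,[A])\in[0,1]\times U_*: f_t(A)=0\}
\]
is a compact 1--manifold, cut out transversely. The line $\det K$ orients it. By Lemma~\ref{lem-sign} its oriented boundary is $\M^{r*}_{\pi_1}-\M^{r*}_{\pi_0}$, where points carry the signs $\eps$.

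\medskip\noindent\textbf{Step 1: The rectangle}\quad
Let $\Sigma\subset\B^*$ be the hypersurface of classes $[A,\psi]$ with $\|\psi\|=1$. For $0\le t\le1$ and $s\ge0$ define a section of $V|_\Sigma$, using the metric $g_t$, by
\begin{equation}\label{blowup}
\sigma_{t,s}[A,\psi]=\bigl[\,*F_A-s^2{*q(\psi)}+k(A,s\psi),\ \ T^{\pi_t}(A,s\psi)\psi\,\bigr],
\end{equation}
where $k$ is the first component of $\pi_t$. It is $C^2$ in all the variables. The diffeomorphism $(0,\infty)\times\Sigma\to\B^*$ given by $(s,[A,\psi])\mapsto[A,s\psi]$ is covered by the bundle isomorphism $[b,\chi]\mapsto[b,s\chi]$. This carries $\sigma_{t,\cdot}$ to $[\X+\pi_t]$.

\begin{lemma}\label{lem-blowup}
At a zero of $\sigma_{t,s}$ both entries of \eqref{blowup} vanish, and $\sigma_{t,s}$ is Fredholm of index $-1$. The zeros form a compact subset of $[0,1]\times[0,\infty)\times\Sigma$.
\end{lemma}

\begin{proof}
For $s>0$ the entries vanish because $\X+\pi_t$ is horizontal. For $s=0$, a zero means that
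\[
f_t(A)=d_A\gamma,\qquad D^{\pi_t}_A\psi=-\gamma\psi
\]
for some $\gamma$. The first relation in \eqref{orth} makes both sides of the first equation zero. The second relation then does the same for the second equation.

The linearization is induced by a compact perturbation of $*d\oplus D_\Theta$. Since $\Sigma$ has codimension one in $\B^*$, the index is $-1$.

Given a sequence of zeros, Proposition~\ref{compact} lets us assume that $t_i$, $A_i$ and $s_i\psi_i$ converge, and so does $s_i$. The operators $T^{\pi_{t_i}}(A_i,s_i\psi_i)$ then converge in norm to a Fredholm operator $T$. Thus $T(\psi_i/\|\psi_i\|_{L^2_2})\to0$, and a subsequence of $\psi_i/\|\psi_i\|_{L^2_2}$ has a non-zero limit in $L^2_2$. Along it $\psi_i$ converges too.
\end{proof}

Choose $s_0>0$ so that there are no zeros with $s\ge s_0$. Let $(t,s)$ run smoothly round the boundary of $[0,1]\times[0,s_0]$, slowing to rest at the corners. This gives a section of index $0$ over $S^1\times\Sigma$. Its Euler number vanishes, because the loop contracts within the rectangle to a point of the top side.

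There are no zeros at the two lower corners, by non-degeneracy. The vertical sides contribute $\#\M^*_{\pi_0}$ and $\#\M^*_{\pi_1}$. Therefore
\begin{equation}\label{rectangle}
\#\M^*_{\pi_0}+\#\M^*_{\pi_1}+e_0+e_*\equiv0\pmod 2,
\end{equation}
where $e_0$ and $e_*$ are the Euler numbers of
\begin{equation}\label{bottom}
(t,[A,\psi])\longmapsto[f_t(A),\,T_{t,A}\psi],\qquad T_{t,A}=D^{\pi_t}_A,
\end{equation}
on the parts of $(0,1)\times\Sigma$ over $U_0$ and over $U_*$.

\medskip\noindent\textbf{Step 2: The bottom side}\quad
To compute $e_0$ and $e_*$ we may deform $f$ and $T$ in \eqref{bottom} equivariantly, whether or not the result comes from an admissible perturbation. The proof of Lemma~\ref{lem-blowup} applies as long as \eqref{orth} holds and the zeros of $f$ remain compact. We must also avoid zeros of \eqref{bottom} at $t=0,1$.

Over $U_0$ we take $A\in N$ and make two linear homotopies, first from $T_{t,A}$ to $T_{t,\Theta}$ and then from $f_t(A)$ to $*F_A$. The relations \eqref{orth} persist, because $\ker d_A$ consists of constants. The zeros of $f$ remain compact by smallness. At $t=0,1$, wherever $f$ vanishes the operator is the invertible operator $T_{t,\Theta}$, so there are no zeros. After these homotopies the zero set of $f$ is the arc $Z_0=[0,1]\times\{[\Theta]\}$, along which $df$ maps onto $\ker d^*$.

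We can now treat the two parts together. Put $\KK=\R$ over $U_*$ and $\KK=\qu$ over $U_0$. Along the curves $Z$ and $Z_0$ the stabilizer of $A$ is the unit sphere of $\KK$, its Lie algebra is $\mathfrak h=\mathrm{Im}\,\KK$, and $T$ is $\KK$--linear.

At a zero $(t,[A,\psi])$ there is an exact sequence
\[
0\to L^2_1(W)/\mathfrak h\psi\to V_{A,\psi}\to L^2_1(\Lambda^1\otimes\ad E)/\im d_A\to0 .
\]
The derivative of $f$ in $(t,A)$ maps onto the last space. Its kernel, modulo gauge, is the tangent line to the curve. Hence the linearization of \eqref{bottom} has cokernel
\begin{equation}\label{coker}
L^2_1(W)\big/\bigl(\im T+\R\,\dot T\psi+\mathfrak h\psi\bigr),
\end{equation}
where $\dot T$ is the derivative of $T$ along the curve.

This space is spanned by spinors $\chi\in L^2_2$ orthogonal to $\mathfrak h\psi$. For such $\chi$ the $\KK$--valued inner product $\psi^*\chi$ is real. So the finite rank operator
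\[
Q=\chi\psi^*+\psi\chi^*-\langle\chi,\psi\rangle\,\psi\psi^*
\]
is symmetric and $\KK$--linear, and $Q\psi=\chi$. Multiply $Q$ by a cut-off in $t\in(0,1)$, and over $U_*$ also by a cut-off in a slice through $A$, and extend it equivariantly. Adding such terms to $T$ preserves \eqref{orth}. By (S), a small linear combination of them makes \eqref{bottom} transverse to zero.

Now \eqref{coker} vanishes at each zero, so $\dim_\R\operatorname{coker}T\le1+\dim\mathfrak h=\dim_\R\KK$. Since $T$ has index $0$ and kills $\KK\psi$, we conclude that
\[
\ker T=\KK\psi,\qquad \dot T\psi\notin\im T+\mathfrak h\psi .
\]
For $\KK=\R$ this is a simple crossing. For $\KK=\qu$ it says that one quaternionic eigenvalue crosses zero, with speed $\langle\dot T\psi,\psi\rangle\ne0$. In both cases the unit sphere of $\ker T$ is a single orbit of the stabilizer. So the zeros of \eqref{bottom} correspond one-to-one to the crossings of $T$ along $Z_0$ and $Z$.

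Along $Z_0$, equation \eqref{c-change} gives
\begin{equation}\label{e0}
e_0\equiv\tfrac12c(g_1,\pi_1)-\tfrac12c(g_0,\pi_0)\pmod2 .
\end{equation}
Lift each component of $Z$ to a path in $[0,1]\times\A$, cutting each circle at a point where $T$ is invertible. The number of crossings on the path is, mod 2, the change in $\nu(T)$. Since $\hcs$ is constant on the path, this is also the change in the gauge invariant quantity $\nu(T)-\hcs$. A circle therefore contributes $0$, and an oriented arc from $[A]$ to $[A']$ contributes $\kappa[A']-\kappa[A]$. Summing over $Z$ gives
\begin{equation}\label{estar}
e_*=\sum_{\M^{r*}_{\pi_1}}\eps[A]\kappa[A]-\sum_{\M^{r*}_{\pi_0}}\eps[A]\kappa[A]\quad\text{in }\R/2\Z .
\end{equation}
The sum $\sum\eps[A]$ is the same at the two ends of $Z$. Together, \eqref{rectangle}, \eqref{e0} and \eqref{estar} show that $(g_0,\pi_0)$ and $(g_1,\pi_1)$ give the same value of $\tau$.

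\medskip\noindent\textbf{Step 3: Reversing the orientation}\quad
On $-Y$ keep $g$ and $S$, and negate Clifford multiplication by 1--forms. Then $\X$ becomes $-\X$. So $-\pi$ is small and non-degenerate, with the same moduli space. The three quantities change as follows.

The function $\hcs$ changes sign, while negating a path of operators preserves its parity. So $\kappa$ becomes $-\kappa$ in $\R/2\Z$.

The operator $K$ becomes $(-J)KJ$, where $J(\gamma,a)=(-\gamma,a)$. The resulting identification of determinant lines respects the canonical orientations for invertible operators. At $\Theta$ it acts by $-1$ on the 3--dimensional kernel and by $+1$ on the cokernel. So $\eps$ becomes $-\eps$.

Put $h=\dim_\C\ker D$. Then $\xi$ becomes $h-\xi$, the invariant $\eta(B)$ changes sign, and $2\SF_\qu$ becomes $-2\SF_\qu-h$. So $c$ becomes $-c$.

Using \eqref{casson} we obtain
\[
\tau(Y)-\tau(-Y)=c(g,\pi)+\tfrac12\sum\eps[A]\equiv\mu(Y)+\mu(Y)\equiv0\pmod 2 .
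\]
With Proposition~\ref{exist}, this proves Theorem~\ref{thm1}.\qed

\begin{remark}\label{rem-example}
The condition on $\rho\pi$ in Definition~\ref{def-small} cannot simply be dropped. The Poincar\'e sphere has two irreducible flat connections $\alpha_1,\alpha_2$. Both are transverse zeros of $*F$, and their Chern--Simons values are $1/120$ and $49/120$ mod $\Z$, up to a common sign \cite{FS}.

Let $\varphi(A)=A+\beta(A)b$ be a diffeomorphism of a small slice ball, where $\beta$ is a cut-off and $b$ is small and smooth. Replace $f(A)$ by the projection of $f(\varphi(A))$ to $\ker d_A^*$. This changes $f$ by an admissible term and moves its zeros by $\varphi^{-1}$. Finitely many such moves, along an arc of smooth irreducible connections, bring the zero $\alpha_1$ as close to $\alpha_2$ as we like. The last two steps of Proposition~\ref{exist} then make the perturbation non-degenerate. All its reducibles are close to flat connections. Yet $4\tau\equiv-4\sum\eps[A]\hcs(A)\bmod\Z$ has changed by $\pm8/5$.
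\end{remark}

\section{Proof of Theorem~\ref{thm2}}\label{sec-proof2}

For $v\in\R/\Z$, let $n_v$ be the integer Euler number of $*F$ over the part of $U_*$ where $\hcs\equiv v$. By the homotopy $\rho\pi$ and Lemma~\ref{lem-sign}, it is the sum of the signs $\eps[A]$ in that part. With \eqref{casson} this gives
\[
2\tau(Y)\equiv-2\sum_v n_v\,v\pmod\Z .
\]

Boden and Herald \cite[Theorem 1]{BH} use a small holonomy perturbation and define $\lambda_{SU(3)}(Y)$ to be a signed count of irreducible $SU(3)$--connections minus
\[
\sum_{[A]}\eps[A]\bigl(\SF_\C(A)-2\,\cs(\widehat A)+1\bigr).
\]
Here $[A]$ runs over the perturbed flat irreducible $U(2)$--connections, $\SF_\C(A)$ is an integer, and $\widehat A$ is a flat connection near $A$. The sign $\eps[A]$ is that of Taubes, normalized to agree with the one above as in \cite[Section 7]{L1}.

Since $H^1(Y;\Z)=0$, the space of irreducible $U(2)$--connections modulo gauge is the product of its $SU(2)$ counterpart with the space of coclosed imaginary 1--forms $b$. On this product the curvature section is $(*F_A,*db)$, and its second component is a linear isomorphism. Its local Euler numbers are therefore again the $n_v$. Scaling the holonomy perturbation to zero and applying (E), we find
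\[
\lambda_{SU(3)}(Y)\equiv2\sum_v n_v\,v\pmod\Z .
\]
So $\lambda_{SU(3)}(Y)+2\tau(Y)\in\R/4\Z$ is integral. Both terms are invariants of the unoriented manifold, by \cite{BH} and Theorem~\ref{thm1}.\qed

\end{document}
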